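\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\ec}{\prec_{\exists}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Ax--Kochen--Ershov Principles for tame fields]
{A short proof of the Ax--Kochen--Ershov Principles for tame valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12J10, 12L12, 03C60}

\begin{abstract}\noindent
A henselian valued field is tame if all of its finite extensions are
defectless and tamely ramified. F.-V.~Kuhlmann showed that tame fields
satisfy Ax--Kochen--Ershov Principles. His proof rests on two deep
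results, the Generalized Stability Theorem and the Henselian Rationality
Theorem. We give a proof that assumes neither. Henselian rationality is
avoided by trading an immediate point of a curve for a
value-transcendental point. The lemma that permits this trade comes from
a dimension count and quantifier elimination for algebraically closed
valued fields, and it also yields the stability theorem. The argument
needs no reduction to rank one and no normal forms for extensions of
degree $p$.
\end{abstract}

\maketitle

\section{Introduction}

For a valued field $(K,v)$ we write $vK$, $Kv$ and $\cO_K$ for the value
group, the residue field and the valuation ring, and $va$, $av$ for the
value and the residue of an element. We usually drop $v$ from the
notation; extensions and embeddings are those of valued fields. The
algebraic closure of $K$ is $\tilde K$ and its henselization is $K^h$.
The letter $p$ stands for the characteristic of $Kv$ if this is positive,
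and for $1$ otherwise.

A finite extension $E$ of a henselian field $K$ is {\bf tame} if
$(vE:vK)$ is prime to $p$, the extension $Ev|Kv$ is separable, and
$[E:K]=(vE:vK)[Ev:Kv]$. A henselian field is a {\bf tame field} if all
of its finite extensions are tame.

We use the language of rings with a predicate for $vx\geq vy$, and write
$\ec$ for ``existentially closed in''. A symbol for inversion could be
added without changing the meaning of $\equiv$, $\prec$ or $\ec$. Value
groups are regarded as ordered groups.

By the work of Ax and Kochen \cite{AK} and of Ershov \cite{Er}, the
theory of a henselian field of residue characteristic $0$ is determined
by those of its value group and residue field. Kuhlmann extended this to
tame fields, and his result has since become a tool in the model theory
of perfectoid fields \cite{JK}. Our purpose is to give a simpler proof
of it.

\begin{theorem}[{Kuhlmann \cite[Theorem 1.4]{K16}}]\label{main}
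Let $K$ be a tame field.
\sn
a) If $L$ is any valued field extension of $K$ with $vK\ec vL$ and
$Kv\ec Lv$, then $(K,v)\ec(L,v)$.
\sn
b) If $L$ is a tame field extending $K$ with $vK\prec vL$ and
$Kv\prec Lv$, then $(K,v)\prec(L,v)$.
\sn
c) If $L$ is a tame field with $vK\equiv vL$ and $Kv\equiv Lv$, and if
$K$ and $L$ have the same characteristic as their residue fields, then
$(K,v)\equiv(L,v)$.
\end{theorem}

The proof in \cite{K16} imports two theorems, each the subject of a
separate paper.
\sn
1) The {\bf Generalized Stability Theorem} \cite{K10}: a valued function
field without transcendence defect over a defectless field is
defectless.
\sn
2) The {\bf Henselian Rationality Theorem} \cite{K19}: an immediate
function field $F$ of transcendence degree $1$ over a tame field $K$
satisfies $F^h=K(x)^h$ for some $x\in F$.
\sn
Kuhlmann proves both by reducing to rank one and computing normal forms
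for Artin--Schreier and Kummer extensions; see Temkin \cite{T} for a
related treatment. Ducros, Hrushovski, Loeser and Ye
\cite[Appendix]{DHLY} gave a model theoretic proof of 1). Recently,
Ducros and Loeser \cite{DL} gave one of 2). It uses 1), the theory of
stable completions, a structure theorem for curves that implies
semistable reduction, and a tame descent theorem for discs.

We will prove 1) by a short argument and do without 2). The role of 2)
is taken over by the following statement, which we prove directly.

\begin{theorem}\label{curve}
A tame field $K$ is existentially closed in every immediate function
field $F|K$ of transcendence degree $1$.
\end{theorem}

Here is the idea. Write $F=K(x,z)$ and $n=[F^h:K(x)^h]$, a power of $p$.
We find an annulus $\alpha<v(X-a)<\beta$, with $a\in K$, that contains
$x$ and over which the curve makes $v(X-a)$ divisible by $n$. We then
replace $x$ by an element $\xi$ of this annulus that lies in an
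elementary extension of $K$ and satisfies $v(\xi-a)\notin vK$. The
extension of degree $n$, which was immediate over $x$, is totally
ramified over $\xi$. Such ramification does no harm, because $vK$ is
$p$-divisible. The annulus comes from Lemma~\ref{annulus}, which rests
on a dimension count over a maximal field. The same lemma gives 1).

The new ingredient is Lemma~\ref{annulus} with its use in
Section~\ref{sectimm}. Much of the rest has predecessors. Comparing a
space of functions with its reductions is a classical method in the
theory of constant reductions; see Green, Matignon and Pop \cite{GMP}.
Definability and change of the algebraically closed ground field are
applied to the stability theorem in \cite{DHLY}, and passing to a maximal
ground field is a familiar device in nonarchimedean geometry. The
reduction of 1) to one variable and an algebraically closed ground field
follows the plan of \cite{K10}. Lemmas~\ref{rac} and~\ref{hull} are
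known and are credited below. The frame of the proof, with its two
embedding lemmas and the slicing of an immediate extension into steps of
transcendence degree $1$, is that of \cite{K16}. We include proofs of all
of these steps. Apart from textbook algebra and model theory, we assume
only the classical facts recalled in Sections~\ref{sectval}
and~\ref{sectmod} and three facts on cohomological dimension in the proof
of Lemma~\ref{hull}.

\section{Valuation theoretical preliminaries}\label{sectval}

General references for this section are \cite{En} and \cite{EP}.

\subsection{Standard sets}\label{gauss}
A set $\cT=\{x_i,y_j\}$ in an extension of $K$ is {\bf standard} over $K$
if the values $vx_i$ are rationally independent over $vK$, and the $y_j$
have value $0$ and residues algebraically independent over $Kv$. In this
case the value of a polynomial in $\cT$ over $K$ is the minimum of the
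values of its monomials \cite[VI, \S10.3]{B}. So $\cT$ is algebraically
independent over $K$, the value group of $K(\cT)$ is
$vK\oplus\bigoplus_i\Z vx_i$, and its residue field is generated over
$Kv$ by the $y_jv$.

\subsection{Henselization and defect}\label{defect}
An extension is {\bf immediate} if it enlarges neither the value group
nor the residue field. The extension $K^h|K$ is immediate and
separable-algebraic, and $K^h$ embeds over $K$ in every henselian
extension of $K$. An automorphism of $\tilde K|K$ preserves the valuation
if and only if it fixes $K^h$. If $F|K$ is algebraic, then $F^h$ is the
compositum $F.K^h$.

Let $F|K$ be finite, and let $v_1,\dots,v_r$ be the extensions of $v$ to
$F$, with ramification indices $e_i$ and inertia degrees $f_i$. Then
$\sum e_if_i\leq[F:K]$. The extension is {\bf defectless} if equality
holds, and $K$ is a {\bf defectless field} if all of its finite
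extensions are. For henselian $K$, Ostrowski's Lemma says that the
{\bf defect} $[F:K]/e_1f_1$ is a power of $p$. It is multiplicative in
towers. In general $F\otimes_KK^h=\prod_i(F,v_i)^h$, and therefore $K$ is
a defectless field if and only if $K^h$ is.

\subsection{Ramification groups}\label{ram}
For henselian $K$ put $G_K=\operatorname{Aut}(\tilde K|K)$. This group
maps onto the absolute Galois group of $Kv$, and the kernel is the
inertia group $I_K$. The ramification group
\[
R_K=\{\tau\in G_K\mid v(\tau b-b)>vb\mbox{ for all }b\in\tilde K^\times\}
\]
is a normal pro-$p$ subgroup of $G_K$ contained in $I_K$, and the order
of $I_K/R_K$ is prime to $p$. A finite extension of $K$ is tame if and
only if it is separable and fixed by $R_K$. Thus $K$ is a tame field if
and only if $K$ is perfect and $R_K=1$.

\subsection{Maximal fields}\label{max}
A valued field is {\bf maximal} if it has no proper immediate extension.
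Every valued field has a maximal immediate extension. If the field is
algebraically closed then so is this extension, because passing to its
algebraic closure is again immediate.

In a maximal field $M$ every pseudo Cauchy sequence has a limit
\cite[Theorem 4]{Ka}. Hence every chain of cosets of $\cO_M$-submodules
of $M$ has nonempty intersection. Indeed, if there is no smallest member,
choose a strictly decreasing transfinite sequence $(B_\nu)$ of members
that is coinitial in the chain, and pick
$c_\nu\in B_\nu\setminus B_{\nu+1}$. Then $(c_\nu)$ is pseudo Cauchy, and
its limits lie in every $B_\nu$.

\section{The algebra of tame fields}

\begin{lemma}\label{basic}
Let $K$ be a tame field.
\sn
a) $K$ is perfect and defectless, $vK$ is $p$-divisible, and $Kv$ is
perfect.
\sn
b) For every extension $F$ of $K$, the group $v(F.\tilde K)/vF$ has no
$p$-torsion.
\sn
c) Every valued field elementarily equivalent to $K$ is tame.
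\end{lemma}
\begin{proof}
a): The field $\tilde K$ is a union of finite tame extensions of $K$, and
it has divisible value group and algebraically closed residue field.
\sn
b): We may assume that $F$ is henselian. Restriction maps $R_F$ into
$R_K=1$. So the separable extension $F.\tilde K$ of $F$ is fixed by
$R_F$, and its finite subextensions are tame.
\sn
c): Being henselian is elementary. The extensions of degree $n$ of a
henselian field are uniformly interpretable in it: the multiplication is
given by $n^3$ structure constants, and the valuation by the norm. As the
ramification index and inertia degree are at most $n$, one sentence
expresses that all of these extensions are tame.
\end{proof}

The next lemma is a case of \cite[Lemma 3.7]{K16}. The proof is a Galois
theoretic form of the one given there, which is due to F.~Pop.

\begin{lemma}\label{rac}
Let $K$ be relatively algebraically closed in a tame field $L$. If
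$vL/vK$ is a torsion group and $Lv|Kv$ is algebraic, then $K$ is tame and
$L|K$ is immediate.
\end{lemma}
\begin{proof}
The field $K$ is henselian and perfect, and the restriction $G_L\to G_K$
is onto. Since $\tilde Kv=\tilde Lv$, the preimage of $I_K$ is $I_L$. So
$I_K$ has order prime to $p$, whence $R_K=1$ and $K$ is tame.

In particular $Lv|Kv$ is separable. By Hensel's Lemma, each element of
$Lv$ lifts to an element of $L$ that is algebraic over $K$. Hence
$Lv=Kv$. If $vL\neq vK$, there are $b\in L^\times$ and a prime $\ell$
with $vb\notin vK$ and $\ell vb\in vK$. As $vK$ is $p$-divisible,
$\ell\neq p$. Choose $c\in K$ such that $b^\ell/c$ has residue $1$. By
Hensel's Lemma $b^\ell/c$ is an $\ell$-th power in $L$. So $c$ has an
$\ell$-th root in $L$. This root lies in $K$ and has value $vb$, a
contradiction.
\end{proof}

The following result and its proof go back to M.~Pank; see \cite{KPR}.

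\begin{lemma}\label{hull}
Every valued field $L$ has an algebraic extension $W$ such that $W$ is a
tame field, $vW/vL$ is a $p$-group, and $Wv|Lv$ is purely inseparable.
\end{lemma}
\begin{proof}
We may assume that $L$ is henselian and $p>1$. The group $G_L/I_L$ is the
absolute Galois group of a field of characteristic $p$, so its
cohomological $p$-dimension is at most $1$ \cite[II, \S2.2]{S}. The same
holds for $G_L/R_L$, as $I_L/R_L$ has order prime to $p$
\cite[I, \S3.3]{S}. Every extension of such a group by a pro-$p$ group
splits \cite[I, \S3.4]{S}. So $R_L$ has a closed complement $H$ in $G_L$.

The fixed field $W$ of $H$ in $\tilde L$ is perfect and satisfies
$R_W=H\cap R_L=1$, so it is tame. Since $HR_L=G_L$, the finite
subextensions of $W|L$ have $p$-power degree, and $H$ maps onto
$G_L/I_L$. This gives the assertions on $vW$ and $Wv$.
\end{proof}

\begin{lemma}\label{approx}
Let $F$ be an immediate extension of a tame field $K$, and extend $v$ to
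$\tilde F$.
\sn
a) $F$ and $\tilde K$ are linearly disjoint over $K$.
\sn
b) If $x\in F\setminus K$ and $b\in\tilde K$, then $v(x-a)>v(x-b)$ for
some $a\in K$.
\end{lemma}
\begin{proof}
Let $E|K$ be finite. Multiply representatives of the cosets in $vE/vK$
with lifts of a basis of $Ev|Kv$. Since $E|K$ is defectless, we obtain a
basis $u_1=1,u_2,\dots,u_m$ of $E|K$ with
\[
v\sum_i c_iu_i=\min_i v(c_iu_i)
\]
for all $c_i\in K$. The formula persists for $c_i\in F$, because each
nonzero $c_i\in F$ differs from an element of $K$ by an element of value
greater than $vc_i$. This proves a). For $b=\sum b_iu_i$ with $b_i\in K$
it gives $v(x-b)\leq v(x-b_1)$. As $F|K$ is immediate, there is $c\in K$
with $v(x-b_1-c)>v(x-b_1)$. Take $a=b_1+c$.
\end{proof}

\section{Model theoretic preliminaries}\label{sectmod}

Throughout, $\kappa$ is an uncountable cardinal. A $\kappa$-saturated
structure realizes every finitely satisfiable set of formulas with fewer
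than $\kappa$ variables and parameters. In particular, if $A\ec B$ and
$|B|<\kappa$, then $B$ embeds over $A$ in every $\kappa$-saturated
extension of $A$. Conversely, $A\ec B$ if $B$ embeds over $A$ in an
elementary extension of $A$. Saturation and elementary extensions pass
from valued fields to their value groups and residue fields. Note also
that $\Delta/\Gamma$ is torsion free if $\Gamma\prec\Delta$ are ordered
abelian groups.

By a theorem of A.~Robinson, the theory of algebraically closed,
nontrivially valued fields has quantifier elimination
\cite[Section 4.4]{PD}. We let $\Omega$ be such a field, as saturated and
homogeneous as the fields under discussion require. Henselizations and
algebraic closures of its subfields are taken inside $\Omega$.
{\it Unless another field is named, formulas are evaluated in $\Omega$.}
Every algebraically closed, nontrivially valued subfield is an elementary
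substructure of $\Omega$.

\begin{lemma}\label{conj}
Let $z$ be algebraic over $E\subset\Omega$. The set of conjugates of $z$
over $E^h$ is defined by a formula over $E$. A formula over $E$ that
holds for one of these conjugates holds for all of them.
\end{lemma}
\begin{proof}
By quantifier elimination, the realizations of the type of $z$ over $E$
are the images of $z$ under the valuation preserving automorphisms of
$\tilde E|E$. These are the conjugates over $E^h$. The type is algebraic
and hence isolated.
\end{proof}

\begin{lemma}\label{spread}
Let $C\subset\Omega$ be algebraically closed, and let $\theta(X)$ be a
formula over $C$ that holds for some $x\in\Omega\setminus C$.
\sn
a) There is $b\in C$ such that $\theta(\xi)$ holds whenever
$v(\xi-x)>v(x-b)$.
\sn
b) If $vx\notin vC$, then there are
$\alpha,\beta\in vC\cup\{\pm\infty\}$ with $\alpha<vx<\beta$ such that
$\theta(\xi)$ holds whenever $\alpha<v\xi<\beta$.
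\end{lemma}
\begin{proof}
We may assume that $\theta$ is a Boolean combination of conditions
$P(X)=0$ and $vP(X)\geq vQ(X)$ with nonzero $P,Q\in C[X]$. Let $B$
consist of $0$ and the roots of these polynomials. The truth of
$\theta(\xi)$ depends only on the values $v(\xi-b)$, $b\in B$. For a),
take $b\in B$ with $v(x-b)$ maximal.

For b), consider those $\xi$ for which $v\xi$ lies strictly on the same
side as $vx$ of each $vb$, $b\in B$. They satisfy
$v(\xi-b)=\min\{v\xi,vb\}$. So each equation is false, and each
inequality takes a fixed form $k\,v\xi\geq\gamma$ with $k\in\Z$,
$\gamma\in vC$. Let $\alpha$ and $\beta$ be the neighbours of $vx$ among
$\pm\infty$, the values $vb$, and the elements $\gamma/k\in vC$ for
$k\neq0$.
\end{proof}

\section{Extensions without transcendence defect}

Suppose that $C$ is algebraically closed, $t\neq0$ and $vt\notin vC$. A
finite extension $F$ of $C(t)$ or of $C(t)^h$ with ramification index $e$
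has residue field $Cv$ and value group $vC\oplus\frac1e\Z vt$. Hence for
an extension $F|C(t)^h$ of degree $n$,
\begin{equation}\label{crit}
F|C(t)^h\mbox{ is defectless}\quad\Longleftrightarrow\quad vt/n\in vF\;.
\end{equation}

\subsection{A dimension count}
We begin with a well known fact.

\begin{lemma}\label{basis}
Let $M$ be a maximal field, $\Delta\supseteq vM$ an ordered abelian
group, and $V$ a finite dimensional $M$-vector space. Let
$w:V\to\Delta\cup\{\infty\}$ satisfy $wg=\infty\Leftrightarrow g=0$,
$w(cg)=vc+wg$ and $w(g+h)\geq\min\{wg,wh\}$. Then $V$ has a
{\bf valuation basis}, that is, a basis $(g_k)$ with
$w\sum c_kg_k=\min_k w(c_kg_k)$ for all $c_k\in M$.
\end{lemma}
\begin{proof}
Suppose that the subspace $U$ has a valuation basis and that
$g\in V\setminus U$. The sets
\begin{align*}
B_u&=\{u'\in U\mid w(g-u')\geq w(g-u)\}\\
&=\{u'\in U\mid w(u'-u)\geq w(g-u)\}\qquad(u\in U)
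\end{align*}
form a chain. In the coordinates of the valuation basis, each is a
product of cosets of $\cO_M$-submodules of $M$. By Section~\ref{max} they
have a common element $u_0$. Then $h=g-u_0$ satisfies $w(h+u)\leq wh$,
and hence $w(h+u)=\min\{wh,wu\}$, for all $u\in U$. So $h$ extends the
valuation basis to one of $U+Mg$.
\end{proof}

\begin{proposition}\label{count}
Let $M$ be maximal and algebraically closed, and let $t\neq0$ be an
element of an extension of $M$ with $vt\notin vM$. Then $M(t)$ is a
defectless field.
\end{proposition}
\begin{proof}
Let $F|M(t)$ have degree $n$. Let $v_1,\dots,v_r$ be the extensions of
$v$ to $F$, with values in $vM\oplus\Q vt$ and ramification indices
$e_i$. We must show that $n\leq\sum e_i$. Put $wg=\min_iv_ig$ for
$g\in F$. If $Y^n+c_1Y^{n-1}+\dots+c_n$ is the characteristic polynomial
of $g$ over $M(t)$, then $wg$ is the least value of one of its roots, so
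\begin{equation}\label{newton}
wg=\min_j\,vc_j/j\;.
\end{equation}

Represent $F$ by $n\times n$ matrices over $M(t)$, using the regular
representation. Clearing denominators, we find a basis $b_1,\dots,b_n$ of
$F|M(t)$ whose matrices have entries in $M[t]$, say of degree at most
$d$. For $m\geq0$, let $V_m$ be the $M$-span of the $t^kb_l$ with
$0\leq k\leq m$ and $1\leq l\leq n$. Its dimension is $n(m+1)$. For
$g\in V_m$, the coefficient $c_j$ is a polynomial in $t$ of degree at
most $j(m+d)$. By (\ref{newton}), every nonzero $g\in V_m$ has
$wg\in vM+\lambda vt$ for a rational number $\lambda\in[0,m+d]$. So by
Lemma~\ref{basis} and scaling, $V_m$ has a valuation basis whose elements
have values of the form $\lambda vt$ with $0\leq\lambda\leq m+d$.

Fix $\lambda$ and put $J_\lambda=\{i\mid e_i\lambda\in\Z\}$, the set of
all $i$ with $\lambda vt\in v_iF$. For $i\in J_\lambda$ choose $h_i\in F$
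with $v_ih_i=\lambda vt$. The $\cO_M$-linear map
\[
\{g\in F\mid wg\geq\lambda vt\}\longrightarrow(Mv)^{J_\lambda},\qquad
g\longmapsto\big((g/h_i)v_i\big)_{i\in J_\lambda}
\]
has kernel $\{g\mid wg>\lambda vt\}$. Hence the basis elements of value
$\lambda vt$ have $Mv$-linearly independent images, and there are at most
$|J_\lambda|$ of them. Summing over $\lambda$ gives
\[
n(m+1)\;\leq\;\sum_{i=1}^r\big(e_i(m+d)+1\big)\;.
\]
Divide by $m$ and let $m$ tend to infinity.
\end{proof}

\subsection{The Annulus Lemma}
By (\ref{crit}), the absence of defect is witnessed by a single function.
We now spread this witness over an annulus and specialize its
coefficients. The point is that the bounds of the annulus lie in the
value group of the small field, so that they stay fixed under the
specialization.

\begin{lemma}[Annulus Lemma]\label{annulus}
Let $C\subset\Omega$ be algebraically closed and nontrivially valued.
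Take $x\in\Omega$ with $vC(x)=vC$, and $s\in\Omega^\times$ with
$vs\notin vC$. Let $\psi(X,Z)$ be a formula over $C$ such that
$\psi(x+s,Z)$ has a solution. Then there are an integer $e\geq1$,
elements $\alpha,\beta\in vC\cup\{\pm\infty\}$ with $\alpha<vs<\beta$,
and a formula $\theta(Y)$ over $C$ that holds for $x$, with the following
property.

For every $a\in C$ satisfying $\theta$ there is a formula $\varphi(X,Z)$
over $C$ such that, whenever $\xi\in\Omega$ and $\alpha<v(\xi-a)<\beta$,
the formula $\varphi(\xi,Z)$ has exactly $e$ solutions $\zeta$, and each
of them satisfies
\[
\psi(\xi,\zeta)\qquad\mbox{and}\qquad v(\xi-a)/e\in vC(\xi,\zeta)\;.
\]
\end{lemma}
\begin{proof}
Let $M\subset\Omega$ be a maximal immediate extension of the algebraic
closure of $C(x)$. It is algebraically closed, and $vM=vC$. The algebraic
closure of $M(s)=M(x+s)$ is an elementary substructure of $\Omega$, so it
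contains a solution $z$ of $\psi(x+s,Z)$. Let $e$ be the number of
conjugates of $z$ over $M(s)^h$. It divides the degree of $z$ over
$M(s)^h$. So Proposition~\ref{count} and (\ref{crit}) show that
$vs/e\in vM(s,z)$.

By this and Lemma~\ref{conj}, there are a tuple $c$ from $M$, a formula
$\varphi_0(X,Z,U)$ without parameters, and polynomials $P,Q\in\Z[X,Z,U]$
such that $\varphi_0(x+s,Z,c)$ defines the set of these $e$ conjugates,
and $P(x+s,z,c)/Q(x+s,z,c)$ has value $vs/e$. Let $\Theta(S,Y,U)$ be the
formula over $C$ which says:
\begin{quote}
$\varphi_0(Y+S,Z,U)$ has exactly $e$ solutions $Z$, and for each of them,
$\psi(Y+S,Z)$ holds, $Q\neq0$ and $v(P^e)=v(SQ^e)$, where $P$ and $Q$ are
evaluated at $(Y+S,Z,U)$.
\end{quote}
Then $\Theta(s,x,c)$ holds, again by Lemma~\ref{conj}. Apply
Lemma~\ref{spread}~b) over $M$. It gives $\alpha<vs<\beta$ such that
$\Theta(S,x,c)$ holds whenever $\alpha<vS<\beta$. Since $vM=vC$, we have
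$\alpha,\beta\in vC\cup\{\pm\infty\}$. Hence
\[
\theta(Y):\qquad
\exists U\,\forall S\;\big(\alpha<vS<\beta\;\rightarrow\;\Theta(S,Y,U)\big)
\]
is a formula over $C$, and it holds for $x$. If it holds for $a\in C$,
then there is a witness $c'$ for $U$ in $C$, because $C\prec\Omega$. The
formula $\varphi(X,Z)=\varphi_0(X,Z,c')$ is as required.
\end{proof}

\subsection{Stability}
The case $x=0$ of the Annulus Lemma yields the stability theorem of
\cite{K10}.

\begin{theorem}\label{stab}
If $K$ is a defectless field and $\cT$ is a finite standard set over $K$,
then $K(\cT)$ is a defectless field.
\end{theorem}
\begin{proof}
By induction we may assume that $\cT=\{t\}$. Put $E=K(t)^h$.
\sn
{\it Case 1: $K$ is algebraically closed and $vt\notin vK$.} A trivially
valued field is maximal, so by Proposition~\ref{count} we may assume that
$vK\neq0$. Let $F=E(z)$ be separable of degree $n$ over $E$. By
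Lemma~\ref{conj} there is a formula $\psi$ over $K$ such that $\psi(t,Z)$
defines the set of the $n$ conjugates of $z$ over $E$. Apply
Lemma~\ref{annulus} with $C=K$, $x=a=0$ and $s=\xi=t$. The formula
$\varphi(t,Z)$ defines a nonempty set of conjugates of $z$, hence by
Lemma~\ref{conj} the set of all of them. So $e=n$ and $vt/n\in vF$.

Every finite extension $F'$ of $E$ is purely inseparable, say of degree
$q$, over such a field $F$. As $F$ is separable-algebraic over $K(t)$ and
$K$ is perfect, $[F^{1/q}:F]=q$. Thus $F'=F^{1/q}$ and $vt/(nq)\in vF'$.
By (\ref{crit}), $F'|E$ is defectless.
\sn
{\it Case 2: $vt$ is rationally independent over $vK$.} Replacing $K$ by
$K^h$ does not change $E$, so let $K$ be henselian. Let $F|E$ be finite
and put $m=[F.\tilde K:E.\tilde K]$. By Case 1, some $y\in F.\tilde K$
has value $vt/m$. Choose a finite extension $K_1|K$ with $y\in F.K_1$ and
$[F.K_1:E.K_1]=m$. Since $v(E.K_1)=vK_1\oplus\Z vt$, the extension
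$F.K_1|E.K_1$ is defectless. So is $E.K_1|E$, for it has the same
ramification index and inertia degree as $K_1|K$ and no larger degree. By
multiplicativity, $F.K_1|E$ and hence $F|E$ are defectless.
\sn
{\it Case 3: $vt=0$ and $tv$ is transcendental over $Kv$.} Let $u$ be the
$(tv)$-adic valuation of $Kv(tv)$. The composite valuation $v\circ u$ on
$K(t)$ extends that of $K$ and falls under Case 2. Let $F|K(t)$ be
finite, and let $v_i$ be the extensions of $v$ to $F$, with invariants
$e_i,f_i$. Let $u_{ij}$ be the extensions of $u$ to $Fv_i$, with
invariants $e_{ij},f_{ij}$. The extensions of $v\circ u$ to $F$ are the
$v_i\circ u_{ij}$, with invariants $e_ie_{ij}$ and $f_{ij}$. Therefore
\[
[F:K(t)]=\sum_ie_i\sum_je_{ij}f_{ij}\leq\sum_ie_if_i\leq[F:K(t)]\;.
\qedhere
\]
\end{proof}

\subsection{The first embedding lemma}
An {\bf embedding problem} consists of a defectless field $K$, extensions
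$L$ and $K^*$ of $K$, and embeddings $\rho:vL\to vK^*$ over $vK$ and
$\sigma:Lv\to K^*v$ over $Kv$, such that
\begin{itemize}
\item $vL/vK$ is torsion free and $Lv|Kv$ is separable,
\item $K^*$ is henselian and $\kappa$-saturated for some $\kappa>|L|$.
\end{itemize}
A {\bf solution} is an embedding $L\to K^*$ over $K$ that induces $\rho$
and $\sigma$. If $K$ is tame, then the separability condition is
automatic by Lemma~\ref{basic}. The following deduction from stability is
the one in \cite{KK} and \cite{K16}.

\begin{lemma}[Embedding Lemma I]\label{embI}
An embedding problem has a solution if $L$ is algebraic over $K(\cT)$ for
some standard set $\cT\subseteq L$.
\end{lemma}
\begin{proof}
The images of the elements of $L$ have to satisfy the quantifier free
diagram of $L$ over $K$, and to have prescribed values and residues.
These conditions are formulas over $K^*$ with fewer than $\kappa$
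variables and parameters in total. By saturation it suffices to satisfy
finitely many of them. So we may assume that $\cT$ and $L|K(\cT)$ are
finite.

Then $vL/vK$ is free of finite rank, and $Lv|Kv$ is finitely and
separably generated. We can therefore replace $\cT$ by a standard set
$\{x_i,y_j\}$ of the same size such that $vL=vK\oplus\bigoplus\Z vx_i$
and the $y_jv$ form a separating transcendence basis of $Lv|Kv$. Put
$E=K(\cT)$. Then $L|E$ is finite, $vL=vE$, and Theorem~\ref{stab} gives
$[L^h:E^h]=[Lv:Ev]$. Write $Lv=Ev(\eta)$, and lift the separable minimal
polynomial of $\eta$ to a monic $f\in\cO_E[X]$. By Hensel's Lemma, $f$
has a root $b\in L^h$ with residue $\eta$. Comparing degrees, we see that
$L^h=E^h(b)$ and that $f$ is irreducible over $E^h$.

Send $x_i$ to an element of $K^*$ of value $\rho(vx_i)$, and $y_j$ to an
element of residue $\sigma(y_jv)$. By Section~\ref{gauss} this defines an
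embedding of $E$ over $K$ that induces $\rho$ and $\sigma|_{Ev}$. It
extends to $E^h$. By Hensel's Lemma, the image of $f$ has a root in $K^*$
with residue $\sigma\eta$, and we send $b$ to this root. The resulting
embedding of $L^h$ preserves the valuation since $E^h$ is henselian. It
induces $\rho$ on $vL=vE$ and $\sigma$ on $Lv=Ev(\eta)$.
\end{proof}

\section{Immediate extensions}\label{sectimm}

\begin{proof}[Proof of Theorem~\ref{curve}]
As $K$ has a proper immediate extension, its valuation is nontrivial. Let
$K^*$ be a $|K|^+$-saturated elementary extension of $K$, and embed both
$F$ and $K^*$ in $\Omega$ over $K$. Since $K$ is perfect, we can write
$F=K(x,z)$ with $z$ a simple root of $f(x,Z)$ for some $f\in K[X,Z]$. By
Ostrowski's Lemma,
\[
n=[F^h:K(x)^h]
\]
is a power of $p$. All elements of $F$ are rational functions of $x$ and
$z$. So it suffices to show that every quantifier free formula
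$\chi(X,Z)$ over $K$ that holds for $(x,z)$ has a solution in $K^*$.

By Lemma~\ref{conj} there is a formula $\psi_0$ over $K$ such that
$\psi_0(x,Z)$ defines the set of the $n$ conjugates of $z$ over $K(x)^h$.
Let $\psi(X,Z)$ say that $\psi_0(X,Z)$ and $\chi(X,Z)$ hold, that $Z$ is
a simple root of $f(X,\cdot)$, and that $\psi_0(X,\cdot)$ has at most $n$
solutions. By the same lemma, $\psi(x,Z)$ still defines the set of
conjugates of $z$, and for all $\xi,\zeta\in\Omega$,
\begin{equation}\label{bound}
\psi(\xi,\zeta)\quad\Longrightarrow\quad
[K(\xi,\zeta)^h:K(\xi)^h]\leq n\;.
\end{equation}

\sn
{\it Step 1: an annulus that contains $x$.} Put
$D=\{v(x-a)\mid a\in K\}\subseteq vK$. By Lemma~\ref{approx}~b), each
$v(x-b)$ with $b\in\tilde K$ is exceeded by an element of $D$. So $D$ has
no maximum, and Lemma~\ref{spread}~a) shows:
\begin{quote}
$(*)$ \ If a formula over $\tilde K$ holds for $x$, then there is
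$\gamma\in D$ such that it holds for all $\xi$ with $v(\xi-x)>\gamma$.
\end{quote}
By saturation there is $s\in\Omega^\times$ such that $vs$ is greater than
all elements of $D$ and smaller than all upper bounds of $D$ in
$v\tilde K$. Then $vs\notin v\tilde K$, and $\psi(x+s,Z)$ has a solution
by $(*)$. Moreover $v\tilde K(x)=v\tilde K$, as this group is torsion
over $vK(x)=vK$. So Lemma~\ref{annulus} applies with $C=\tilde K$ and
yields $e$, $\alpha$, $\beta$ and $\theta$.

Since $\alpha<vs$, some element of $D$ exceeds $\alpha$. By $(*)$ we can
choose $a\in K$ such that $\theta(a)$ holds and $v(x-a)>\alpha$. Let
$\varphi$ be the formula that Lemma~\ref{annulus} provides for $a$. All
elements of $D$ are smaller than $\beta$. Hence the interval
$(\alpha,\beta)$ contains $v(x-a)$, as well as the infinitely many larger
elements of $D$.

\sn
{\it Step 2: $e=n$.} By Lemma~\ref{approx}~a), $F^h$ and $\tilde K$ are
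linearly disjoint over $K$. So $z$ has degree $n$ over
$K(x)^h.\tilde K=\tilde K(x)^h$, and the $n$ solutions of $\psi(x,Z)$ are
conjugate over this field. Since $\alpha<v(x-a)<\beta$, the formula
$\varphi(x,Z)$ over $\tilde K(x)$ defines a set of exactly $e\geq1$ of
them. Lemma~\ref{conj} shows that $e=n$.

\sn
{\it Step 3: moving the point.} The condition $\alpha<v(X-a)<\beta$ can
be written without quantifiers over $K$, because $v\tilde K/vK$ is a
torsion group. As $(\alpha,\beta)$ contains infinitely many elements of
$vK$, saturation gives $\xi\in K^*$ such that $\delta=v(\xi-a)$ lies in
$(\alpha,\beta)$ but not in $vK$. Since $vK^*/vK$ is torsion free,
$\{\xi-a\}$ is a standard set over $K$. Thus $vK(\xi)=vK\oplus\Z\delta$
and $K(\xi)v=Kv$.

Let $\zeta\in\Omega$ be a solution of $\varphi(\xi,Z)$ and put
$F'=K(\xi,\zeta)$. Then $\psi(\xi,\zeta)$ holds, and
$\delta/n\in v(F'.\tilde K)$ by Step 2. As $\delta\in vF'$ and $n$ is a
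power of $p$, Lemma~\ref{basic}~b) gives $\delta/n\in vF'$. Now
(\ref{bound}) forces
\[
vF'=vK\oplus\Z\,\delta/n\qquad\mbox{and}\qquad F'v=Kv\;.
\]
The group $vK^*$ is $p$-divisible, so it contains $vF'$. By
Lemma~\ref{embI}, with the inclusions as $\rho$ and $\sigma$, the field
$F'$ embeds in $K^*$ over $K$. The image of $(\xi,\zeta)$ satisfies
$\chi$.
\end{proof}

\begin{remark}
The simplest instance with $n>1$ is $z^p-z=x$ in characteristic $p$, with
$n=p$. Then all elements of $D$ are negative. Take any $a\in K$, and
$c\in\tilde K$ with $c^p-c=a$. On the annulus $v(\xi-a)<0$, every root
$\zeta$ of $Z^p-Z=\xi$ satisfies $v(\zeta-c)=v(\xi-a)/p$. The Annulus
Lemma supplies a function like $Z-c$ on an arbitrary curve, without any
computation with its equation.
\end{remark}

\begin{corollary}\label{imm}
If $L|K$ is an immediate extension of tame fields, then $K\ec L$.
\end{corollary}
\begin{proof}
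Given $x_1,\dots,x_m\in L$, let $K_i$ be the relative algebraic closure
of $K(x_1,\dots,x_i)$ in $L$. Then $K_0=K$ by Lemma~\ref{approx}~a), and
each $K_i$ is tame by Lemma~\ref{rac}. Every nontrivial finitely
generated subextension of $K_{i+1}|K_i$ is immediate of transcendence
degree $1$. So $K_i\ec K_{i+1}$ by Theorem~\ref{curve}, and hence
$K\ec K_m$. As the $x_i$ were arbitrary, $K\ec L$.
\end{proof}

\section{The model theory of tame fields}

\subsection{The Relative Embedding Property}
The next lemma contains the property that bears this name in \cite{K16}.

\begin{lemma}[Embedding Lemma II]\label{embII}
An embedding problem has a solution if $L$ is a tame field.
\end{lemma}
\begin{proof}
Choose a maximal standard set $\cT\subseteq L$ over $K$, and let $L_0$ be
the relative algebraic closure of $K(\cT)$ in $L$. By Lemma~\ref{rac},
$L_0$ is tame and $L|L_0$ is immediate. Lemma~\ref{embI} gives an
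embedding of $L_0$ in $K^*$ over $K$ that induces $\rho$ and $\sigma$.
Since $L_0\ec L$ by Corollary~\ref{imm} and $K^*$ is $\kappa$-saturated,
it extends to $L$. The extension induces the same maps, because $L|L_0$
is immediate.
\end{proof}

\begin{proposition}\label{bf}
Let $L_1$ and $L_2$ be tame fields with a common subfield $K_0$ that is a
tame field. Assume that $vL_1/vK_0$ is torsion free, that
$vL_1\equiv vL_2$ over $vK_0$, and that $L_1v\equiv L_2v$ over $K_0v$.
Then $L_1\equiv L_2$ over $K_0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{basic}~c) we may pass to elementary extensions and assume
that $L_1$ and $L_2$ are $\kappa$-saturated, with $\kappa>|K_0|$.
Consider the isomorphisms $\iota:E_1\to E_2$ over $K_0$ between tame
fields $E_i\subseteq L_i$ of cardinality less than $\kappa$ such that
\begin{itemize}
\item the induced maps are partial elementary maps from $vL_1$ to $vL_2$
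and from $L_1v$ to $L_2v$,
\item $vL_1/vE_1$ is torsion free.
\end{itemize}
Given the first condition, the second is equivalent to $vL_2/vE_2$ being
torsion free. So the definition is symmetric in $L_1$ and $L_2$. The
identity of $K_0$ is such an isomorphism.

Take one of these isomorphisms $\iota$, and $b\in L_1$. Choose
$E_1'\prec L_1$ of cardinality less than $\kappa$ that contains $E_1(b)$.
Then $E_1'$ is tame, and $vL_1/vE_1'$ and $vE_1'/vE_1$ are torsion free.
By saturation, the maps induced by $\iota$ extend to partial elementary
maps $\rho$ on $vE_1'$ and $\sigma$ on $E_1'v$. By Lemma~\ref{embII},
$\iota$ extends to an embedding $E_1'\to L_2$ that induces $\rho$ and
$\sigma$. As an isomorphism onto its image, it again satisfies our
conditions. By symmetry we have a back and forth system, and so the
identity of $K_0$ is a partial elementary map.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
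\mbox{}\sn
a): Choose $W\supseteq L$ as in Lemma~\ref{hull}, and a
$\kappa$-saturated elementary extension $K^*$ of $K$ with $\kappa>|W|$.
The hypotheses give embeddings $\rho:vL\to vK^*$ over $vK$ and
$\sigma:Lv\to K^*v$ over $Kv$. They extend to $vW$ and $Wv$, since $vK^*$
is $p$-divisible and $K^*v$ is perfect. In particular, $vW/vK$ embeds in
$vK^*/vK$ and is torsion free. By Lemma~\ref{embII}, $W$ embeds in $K^*$
over $K$. Hence $K\ec L$.
\sn
b): Apply Proposition~\ref{bf} with $K_0=L_1=K$ and $L_2=L$.
\sn
c): The fields $K$, $Kv$, $Lv$ and $L$ all have the same characteristic.
So $K$ and $L$ have the same prime field $K_0$, and both valuations are
trivial on it. A perfect, trivially valued field is tame. The elements of
$vK_0=0$ and of the prime field $K_0v$ are definable without parameters,
so the given equivalences hold over them. Apply Proposition~\ref{bf} with
$L_1=K$ and $L_2=L$. \qed

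\end{document}
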